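\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The Strength of Long Range Forward-Backward Correlations in the Glasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the long range multiplicity correlation in the collision of two
dense McLerran-Venugopalan nuclei, to all orders in both classical fields and
at finite $N_c$. For any local definition of the multiplicity it is enhanced by
$\ell=\ln(Q^2/m^2)$, where $Q$ is the saturation momentum and $m$ the infrared
scale. The coefficient of $\ell$ is fixed exactly by the mean multiplicity.
When that mean scales as $Q^2$, the non-perturbative constant of the Glasma
flux tube picture is $\zeta=1/\ell+O(1/\ell^2)$. We obtain from this the
dependence of the forward-backward correlation on centrality and, for JIMWLK
evolution with a kernel of finite range, on rapidity.
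\end{abstract}

\section{Introduction}

In the Color Glass Condensate a fast nucleus is a sheet of random color charge,
characterized by a saturation momentum $Q$~\cite{mv}. Two colliding sheets
leave behind a strong, boost invariant classical field, the
Glasma~\cite{glasma}. An event in which this field is stronger than average
has more particles at every rapidity, so that distant rapidity intervals are
correlated~\cite{klm}. For two intervals $F$ and $B$ placed symmetrically about
midrapidity, the effect is measured by
\begin{equation}
\sigma_{FB}=\frac{\av{N_FN_B}_c}{\av{N_F^2}_c}\,,\qquad
\av{NN'}_c\equiv\av{NN'}-\av{N}\av{N'}\,.
\end{equation}
Armesto, McLerran and Pajares~\cite{amp} argued by counting powers of the
coupling that $\sigma_{FB}=1/(1+c\alpha_s^2)$. They left $c$ undetermined.

Later work expressed the long range correlation over a transverse area $S$
as~\cite{dgmv,glm}
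\begin{equation}
\frac{\av{N_FN_B}_c}{\av{N_F}\av{N_B}}=\frac1k\,,\qquad
k=\zeta\,\frac{\nu\,Q^2S}{2\pi}\,,\qquad \nu\equiv N_c^2-1\,.
\label{kdef}
\end{equation}
Perturbation theory does not fix $\zeta$, because the graphs have a power
infrared divergence which is cut off by hand at $Q$. It has been fitted to data
and extracted from numerical solutions of the Yang-Mills
equations~\cite{lsv,stv}. Ref.~\cite{lsv} asked whether the correlation is
infrared finite, and found some sensitivity to infrared physics. The rapidity
dependence has been formulated through JIMWLK evolution~\cite{glv} and studied
numerically~\cite{ss}.

The closest analytic results concern the energy density at proper time
$\tau=0^+$, which is a quartic polynomial in the incoming fields. Albacete,
Guerrero-Rodr\'{\i}guez and Marquet~\cite{agm} discovered that its correlator
falls only as $1/r^2$ in the transverse plane, and Giacalone et
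al.~\cite{magma} integrated this tail to obtain a logarithm. The multiplicity,
however, is formed at $\tau\sim1/Q$ by non-linear dynamics for which no
solution is known. Ref.~\cite{gl} treated finite $\tau$ with linearized
evolution and an approximation in which the tail is absent, and left the time
dependence of the logarithm open.

In this paper we show that the solution is not needed. Let $N=\int d^2x\,n(x)$
and $N'=\int d^2x\,n'(x)$ be any two local observables, in a sense made precise
below, at any proper times. Label the nuclei by $\pm$, let $\mu_\pm^2$ be their
color charge densities, and let $\ell=\ln(Q^2/m^2)$ with $m$ the infrared
regulator. We prove that for a large area
\begin{equation}
\frac{\av{NN'}_c}{S}=\frac{4\pi\ell}{\nu}\sum_{\pm}\frac{1}{Q_\pm^2}\,
\frac{\partial\av{n}}{\partial\ln\mu_\pm^2}\,
\frac{\partial\av{n'}}{\partial\ln\mu_\pm^2}+O(\ell^0)\,.
\label{main}
\end{equation}
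The limit is $m\to0$ at fixed $Q_\pm$ and fixed $n,n'$. No expansion is made in
the strength of either field, in $\tau$, or in $1/N_c$. The dynamics enters
only through one-point functions.

For a symmetric collision with $\av{N}\propto Q^2S$, Eq.~(\ref{main}) gives
\begin{equation}
\zeta=\frac{1}{\ln(Q^2/m^2)}\,\bigl[1+O(1/\ell)\bigr]\,.
\label{zeta}
\end{equation}
Saturation therefore does not make the correlation infrared finite. It turns
the power divergence into a logarithm with a universal coefficient. We will
see that this implies growth of $\sigma_{FB}$ with centrality even at fixed
coupling, and yields an expression for $c$. When evolution between the
intervals is included, the leading logarithmic correlation is
$(1-\beta^2)/(1+\beta^2)$, where $\beta$ is the difference between the
logarithmic responses of the mean multiplicity to the two nuclei.

The method is borrowed from the color van der Waals force of quark potential
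models~\cite{vdw}. Two distant color singlets interact at second order in
their dipole moments, through a state in which both are in the adjoint
representation. We use this for arbitrary clusters of Wilson lines, and
observe that the squared dipole moment is also the operator which generates a
change of $\mu^2$.

\section{Deriving the Correlation Strength}

We take two independent, transversely uniform McLerran-Venugopalan nuclei.
With the longitudinal coordinate rescaled to $0\le t\le1$, the Wilson lines of
either one are $U(x)={\cal P}\exp[i\int_0^1dt\,A^a(t,x)T^a]$, where $A$ is
Gaussian and
\begin{equation}
\av{A^a(t,x)A^b(t',x')}=\delta^{ab}\delta(t-t')L(x-x')\,,\quad
L(r)=\int\!\frac{d^2p}{(2\pi)^2}\frac{g^4\mu^2\,e^{ip\cdot r}}{(p^2+m^2)^2}\,.
\end{equation}
We define
\begin{equation}
D(r)=L(0)-L(r)=\frac{g^4\mu^2}{4\pi}\int_0^r ds\,sK_0(ms)\,,\qquad
Q^2=\frac{N_cg^4\mu^2}{4\pi}\,\ell\,.
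\label{D}
\end{equation}
The adjoint dipole correlator is $e^{-\Gamma}$ with $\Gamma=N_cD(r)$, and
$\Gamma\simeq Q^2r^2/4$ for $r\sim1/Q$. The values of $\ell$ for the two nuclei
differ by a constant, which does not matter in Eq.~(\ref{main}).

We call a density $n(x)$ local if it has three properties.
\begin{itemize}
\item[(i)] It is a smooth function, the same for every $x$, of finitely many
Wilson lines $U_\pm(x+\xi_p)$ with $|\xi_p|\le a$. The radius $a$ is arbitrary
but fixed.
\item[(ii)] It is invariant under $U_\pm\to\Omega_\pm U_\pm\Omega$ for constant
$\Omega_+,\Omega_-,\Omega\in SU(N_c)$.
\item[(iii)] It is invariant under rotations by $90^\circ$ about $x$.
\end{itemize}

Glasma observables are of this type. The initial data depend only on the fields
$(i/g)U_\pm^\dagger\partial_iU_\pm$~\cite{glasma}. The $\Omega_\pm$ drop out of
these fields and $\Omega$ is a gauge transformation, which gives (ii). Property
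(i) expresses causality. It holds exactly if the Yang-Mills equations are
solved on a transverse lattice in finitely many time steps~\cite{kv}, with
smoothly discretized initial data.\footnote{For instance, one may represent
$U^\dagger\partial_iU$ by the traceless antihermitian part of
$U^\dagger(x)U(x+e_i)$, divided by the lattice spacing.} Property (iii) can be
arranged by symmetrizing. Thus the transverse energy density at any $\tau$ is
local. So is a multiplicity or entropy density defined as a smooth function of
the energy-momentum tensor.

Evolution in rapidity can be included. In the prescription of
Refs.~\cite{glv,ss}, the classical observable at rapidity $y$ is evaluated on
Wilson lines evolved to $y$ along one Langevin trajectory for each nucleus. We
take any finite number of Langevin steps~\cite{lm}, with an emission kernel of
fixed finite range. Then $n(x)$ is a bounded function of the initial Wilson
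lines and of the noise inside a disc, whose radius we again call $a$. The noise
in disjoint discs is independent. At separations above $2a$ we may therefore
average each density over the noise before taking the covariance. The averaged
density obeys (i)--(iii), since a Langevin step is smooth and is covariant
under $U\to\Omega_\pm U\Omega$ when the Gaussian noise is rotated by $\Omega$.
At smaller separations we shall use only boundedness. In this case $Q_\pm$ and
$\mu_\pm$ always refer to the initial condition of the evolution.

We now place $n$ at $x$ and $n'$ at $x-r$, with $\epsilon=a/|r|\le1/4$. Below,
$C$ denotes constants which depend on $N_c$ and $Qa$ but not on $r$ or on
$\ell\ge1$. We need three facts about $D$:
\begin{align}
&|\partial^jD(r')|\le C\,D(r)/|r|^j &&(j=1,2,3;\ |r'-r|\le|r|/2)\,,\label{Da}\\
&\epsilon^2\,\Gamma(r)\le C\,,\label{Db}\\
&|D(\rho)-\kappa\rho^2/2|\le C/\ell &&(\rho\le2a;\ \kappa\equiv Q^2/2N_c)\,.
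\label{Dc}
\end{align}
They follow from Eq.~(\ref{D}). The first uses the logarithmic and exponential
behavior of $K_0$ at small and large argument. The third uses the boundedness
of $K_0(z)+\ln z$ on bounded intervals. The second follows from the third
because $D(r)/r^2$ decreases.

The first step is to reduce the average over one nucleus to a matrix problem.
By the Peter-Weyl theorem, $n=\sum c\,F_+F_-$, where each factor is a monomial
in the Wilson lines of one nucleus,
\begin{equation}
F=\langle u|\bigotimes_pR_p\bigl(U(x+\xi_p)\bigr)|v\rangle\,,\qquad
\|u\|,\|v\|\le1\,.
\end{equation}
The $R_p$ are irreducible representations. Averaging over $\Omega_\pm$, we may
take $u$ to be a color singlet. We measure the size of a monomial by
$M=1+\sum_p\sqrt{C_2(R_p)}$. Since $n$ is smooth, the coefficients fall faster
than any power of $M$. Any estimate which is polynomial in $M$ can therefore be
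summed over monomials.

Let $F$ and $F'$ be monomials of the same nucleus, taken from $n$ and $n'$, and
let $M$ now be the sum of their sizes. Each slice $dt$ is averaged
independently and contributes a factor $1-H\,dt$, so that, as
usual~\cite{bgv},
\begin{equation}
\av{FF'}=\langle uu'|e^{-H}|vv'\rangle\,,\qquad
H=\frac12\sum_{p,q}L(x_p-x_q)\,T_p\cdot T_q\,.
\end{equation}
Here the sum runs over the lines of both clusters. The matrix $H$ is Hermitian,
commutes with total color, and is non-negative because $L$ has a positive
Fourier transform.

From now on primes mark the second cluster, and $T=\sum T_p$, $T'=\sum T'_q$
are the charges of the clusters. As $u\otimes u'$ is a singlet, we may work in
the subspace $T+T'=0$. There $L$ can be replaced by $-D$, and we have exactly
\begin{align}
H&=h+h'+D(r)\,T^2+X+V\,,\\
h&=-\frac12\sum_{p,q}D(\xi_p-\xi_q)\,T_p\cdot T_q\,,\nonumber\\
X&=-\sum_p[D(r+\xi_p)-D(r)]\,T_p\cdot T'
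   -\sum_q[D(r-\xi'_q)-D(r)]\,T\cdot T'_q\,,\nonumber\\
V&=\sum_{p,q}\xi_p^i\,\xi'^j_q\;T_p\cdot T'_q
   \int_0^1\!ds\int_0^1\!ds'\,D_{ij}(r+s\xi_p-s'\xi'_q)\,,\nonumber
\end{align}
where $D_{ij}=\partial_i\partial_jD$ and $h'$ is the analog of $h$. The leading
part of $V$ is the interaction of two color dipoles,
\begin{equation}
V_0=D_{ij}(r)\,d_i\cdot d'_j\,,\qquad d_i^a=\sum_p\xi_p^i\,T_p^a\,.
\end{equation}
Eqs.~(\ref{Da}) and (\ref{Dc}), with
$\|T_p\cdot T_q\|\le\sqrt{C_2(R_p)C_2(R_q)}$, give
\begin{equation}
\begin{aligned}
\|h+h'\|&\le CM^2\,, & \|X\|&\le CM^2\epsilon\,\Gamma\,,\\
\|V\|,\|V_0\|&\le CM^2\epsilon^2\Gamma\,, &
\|V-V_0\|&\le CM^2\epsilon^3\Gamma\,.
\end{aligned}
\label{norms}
\end{equation}

Let $P$ project on the states in which each cluster is a singlet, and let
$\bar P=1-P$. The operator $h+h'$ commutes with $P$. We have $XP=PX=0$, since
$TP=T'P=0$. A single generator takes a singlet to the adjoint representation,
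so $W\equiv VP$ satisfies $PW=0$ and $T^2W=N_cW$. In block form,
\begin{equation}
H=\begin{pmatrix}H_0&W^\dagger\\ W&\bar H\end{pmatrix},\qquad
H_0=(h+h')P\,,\qquad \bar H=D(r)\,T^2+Z\,,
\end{equation}
with $\|Z\|\le CM^2(1+\epsilon\Gamma)$. Both diagonal blocks are non-negative.
We understand $e^{-tH_0}$ to include the projector $P$. Then
$\av{F}\av{F'}=\langle uu'|e^{-H_0}|vv'\rangle$.

The second step is to eliminate the colored states. We claim that
\begin{align}
\bigl\|Pe^{-H}-e^{-H_0}\bigr\|&\le CM^4\epsilon^2\,,\label{est1}\\
\Bigl\|Pe^{-H}P-e^{-H_0}-\frac1\Gamma\int_0^1dt\,
e^{-(1-t)H_0}\,V_0^2\,e^{-tH_0}\Bigr\|&\le CM^8\epsilon^3\,.\label{est2}
\end{align}
To prove this, put $G(t)=Pe^{-tH}P$, so that $\|G\|\le1$. Integrating the two
blocks of $\partial_te^{-tH}P=-He^{-tH}P$ gives
\begin{align}
\bar Pe^{-tH}P&=-\int_0^tds\,e^{-(t-s)\bar H}\,W\,G(s)\,,\label{du1}\\
G(t_1)-e^{-t_1H_0}&=\int_0^{t_1}\!dt\int_0^t\!ds\,e^{-(t_1-t)H_0}\,W^\dagger
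e^{-(t-s)\bar H}\,W\,G(s)\,.\label{du2}
\end{align}

Suppose first that $\Gamma\ge C_1M^2$ and $C_1M^2\epsilon\le1$, with $C_1$
large enough that $\|Z\|\le\Gamma/8$. Every non-singlet state has
$T^2\ge C_F\ge3N_c/8$, so $\bar H\ge\Gamma/4$. The right hand sides of
Eqs.~(\ref{du1}) and (\ref{du2}) are then bounded by $4\|W\|/\Gamma$ and
$4\|W\|^2/\Gamma$. With Eqs.~(\ref{Db}) and (\ref{norms}) this proves
Eq.~(\ref{est1}). For Eq.~(\ref{est2}) we set $t_1=1$ in Eq.~(\ref{du2}) and
make five replacements in turn.
\begin{enumerate}
\item Replace $G(s)$ by $e^{-sH_0}$. The error is at most
$(4\|W\|^2/\Gamma)^2\le CM^8\epsilon^4$.
\item Replace $e^{-sH_0}$ by $e^{-tH_0}$. These differ by at most
$(t-s)\|H_0\|$, so the error is at most
$16\|W\|^2\|H_0\|/\Gamma^2\le CM^6\epsilon^4$.
\item The $s$ integral is now $\bar H^{-1}(1-e^{-t\bar H})$. Drop the
exponential. The error is at most $16\|W\|^2/\Gamma^2\le CM^4\epsilon^4$.
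\item From $\bar HW=\Gamma W+ZW$ we have
$\bar H^{-1}W=(W-\bar H^{-1}ZW)/\Gamma$. Drop the second term. The error is at
most $4\|W\|^2\|Z\|/\Gamma^2\le CM^6\epsilon^3$.
\item Replace $W$ by $V_0P$. The error is at most
$CM^4\epsilon^5\Gamma\le CM^4\epsilon^3$.
\end{enumerate}
What remains is the integral in Eq.~(\ref{est2}).

Two cases are left. If $\Gamma<C_1M^2$, then $\|W\|\le CM^4\epsilon^2$. Using
only $\bar H\ge0$, Eq.~(\ref{du1}) is bounded by $\|W\|$, and Eq.~(\ref{du2})
by both $\|W\|$ and $\|W\|^2$. The term with $V_0^2$ is at most
$CM^4\epsilon^4\Gamma\le CM^6\epsilon^4$, so both claims hold. If
$C_1M^2\epsilon>1$, their left hand sides are at most $2$ and
$2+CM^4\epsilon^2$, and they hold again. This completes the proof of
Eqs.~(\ref{est1}) and (\ref{est2}).

The third step is to combine the nuclei. Write
\begin{equation}
n=\av{n}+n_++n_-+n_{+-}\,,\qquad
n_{+-}=\sum c\,(F_+-\av{F_+})(F_--\av{F_-})\,,
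\end{equation}
where $n_\pm$ is $n-\av{n}$ averaged over the other nucleus. By independence,
\begin{equation}
\av{nn'}_c=\av{n_+n'_+}+\av{n_-n'_-}+\av{n_{+-}n'_{+-}}\,.
\end{equation}
The last term is a sum of products $\av{F_+F'_+}_c\av{F_-F'_-}_c$. It is
$O(\epsilon^4)$ by Eq.~(\ref{est1}).

The function $n_+$ is invariant under $U_+\to U_+\Omega$. Indeed, by (ii) this
change is equivalent to $U_-\to\Omega U_-\Omega^{-1}$, which preserves the
distribution of $U_-$. In the monomials of $n_+$, and likewise of $n_-$, we may
therefore take $v$ as well as $u$ to be a singlet, and Eq.~(\ref{est2})
applies. Between singlets, $d_i^ad_k^b$ equals $\delta^{ab}d_i\cdot d_k/\nu$ by
Schur's lemma. Hence
\begin{align}
\av{FF'}_c&=\frac{4D_{ij}D_{kl}}{\nu\,\Gamma}\int_0^1dt\,
\chi_{ik}(t)\,\chi'_{jl}(t)+O(M^8\epsilon^3)\,,\\
\chi_{ik}(t)&=-\frac12\langle u|e^{-(1-t)h}\,d_i\cdot d_k\,e^{-th}|v\rangle\,.
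\label{chi}
\end{align}

The tensor $\chi_{ik}$ is a susceptibility. Add to $A^a$ a uniform color
electric field, $\xi^iE_i^a(t)$, where $E$ is white noise of covariance
$\delta^{ab}\delta\kappa_{ik}(t)$. This adds
$\frac12\delta\kappa_{ik}\,d_i\cdot d_k$ to $h$. Summed over monomials,
$\chi_{ik}(t)$ is thus $\delta\av{n}/\delta\kappa_{ik}(t)$. It is symmetric,
and by (iii) it must equal $\frac12\delta_{ik}\chi(t)$. We arrive at
\begin{equation}
\av{n(x)\,n'(x-r)}_c=\sum_\pm\left[\frac{D_{ij}D_{ij}}{\nu\,\Gamma}
\int_0^1dt\,\chi(t)\,\chi'(t)\right]_\pm+O\!\left(\frac{a^3}{|r|^3}\right).
\label{tail}
\end{equation}
The remainder is uniform in $m$, and so far $\ell$ need not be large.

The last step is to evaluate $\chi$ and integrate over $r$. On singlets,
$\sum_{p,q}(\xi_p-\xi_q)^2\,T_p\cdot T_q=-2\,d_i\cdot d_i$. Eq.~(\ref{Dc}) then
gives
\begin{equation}
h=\frac{\kappa}{2}\,d_i\cdot d_i+O(M^2/\ell)\,.
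\end{equation}
So the trace of Eq.~(\ref{chi}) is $-\langle u|he^{-h}|v\rangle/\kappa$ up to
$O(M^2/\ell)$, for every $t$. Since $h$ is proportional to $\mu^2$, this says
that
\begin{equation}
\chi(t)=\frac{2N_c}{Q^2}\,\frac{\partial\av{n}}{\partial\ln\mu^2}+O(1/\ell)\,.
\label{resp}
\end{equation}
With $z=m|r|$, Eq.~(\ref{D}) gives
\begin{equation}
\frac{D_{ij}D_{ij}}{\Gamma}=\frac{Q^2m^2}{N_c^2\,\ell}\,
\frac{K_0^2+(K_0-zK_1)^2}{1-zK_1}
\simeq\frac{2Q^2}{N_c^2\,\ell\,r^2}\left(b-3+\frac{5}{b+1}\right),
\label{kernel}
\end{equation}
where the last form holds for $z\ll1$ and $b=\ln(4e^{-2\gamma_E}/z^2)$. At
large $z$ the kernel falls exponentially. We have $d^2r=\pi r^2|db|$, and
$b=\ell+O(1)$ at $|r|=4a$. Therefore
\begin{equation}
\int_{|r|>4a}d^2r\,\frac{D_{ij}D_{ij}}{\Gamma}
=\frac{\pi Q^2\ell}{N_c^2}+O(\ell^0)\,.
\label{int}
\end{equation}
For $S\to\infty$, $\av{NN'}_c/S$ is the integral of $\av{nn'}_c$ over $r$. The
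region $|r|<4a$ contributes $O(\ell^0)$ because the densities are bounded. So
does the remainder in Eq.~(\ref{tail}). So does the difference between a
lattice sum and the integral, since the gradient of the kernel is
$O(|r|^{-3})$. Eqs.~(\ref{tail}), (\ref{resp}) and (\ref{int}) now give
Eq.~(\ref{main}).

As a check, take the energy density at $\tau=0^+$ in the approximation
$D=\kappa r^2/2$. Its mean is proportional to $\mu_+^2\mu_-^2$, and
Eq.~(\ref{tail}) gives a relative covariance $\sum_\pm8/(\nu Q_\pm^2r^2)$. This
agrees with the large $r$ limit of the direct calculation~\cite{agm}, as given
in Eqs.~(7) and (A3) of Ref.~\cite{magma}. Our logarithm has half the
coefficient found there, because we keep the factor $b/\ell$ in
Eq.~(\ref{kernel}), which falls from one to zero over the range of integration.

The logarithm has a simple interpretation. A cell of size $r\gg1/Q$ keeps its
color orientation only over a fraction $1/\Gamma\sim1/Q^2r^2$ of the thickness
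of the nucleus. At this scale there are $S/r^2$ cells, each with $\Gamma$
independent slices. The product is of order $Q^2S$ for every $r$. All scales
between $1/Q$ and $1/m$ thus contribute comparably, while the flux tube picture
keeps only the smallest.

We now turn to $\sigma_{FB}$ for identical nuclei. Define
$\gamma_\pm(y)=\partial\ln\av{dN/dy}/\partial\ln\mu_\pm^2$. Two physical inputs
are needed beyond Eq.~(\ref{main}). First, we assume that the mean multiplicity
is insensitive to the regulators and to the time at which it is evaluated. At
large $\ell$ dimensional analysis then gives $\gamma_++\gamma_-=1$. Second, we
assume that for given classical fields the emission into the two intervals is
independent, with variance $\omega\av{N}$ in each. Poisson emission has
$\omega=1$, and short range correlations change this number.

Consider first the setting of Ref.~\cite{amp}, in which the same classical
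field emits into both intervals. By symmetry $\gamma_\pm=1/2$. Then
Eq.~(\ref{main}) gives
\begin{equation}
\sigma_{FB}=\frac{1}{1+\omega k/\av{N}}\,,\qquad
k=\frac{\nu\,Q^2S}{2\pi\ell}\,\bigl[1+O(1/\ell)\bigr]\,,
\label{k}
\end{equation}
which is Eq.~(\ref{zeta}). For an interval of width $\Delta$ the mean is
conventionally written $\av{N}=f\,C_FQ^2S\Delta/(2\pi^2\alpha_s)$, where $f$ is
the gluon liberation coefficient, found numerically to be close to
one~\cite{lappi}. To leading order in $1/\ell$,
\begin{equation}
\frac{1}{\sigma_{FB}}-1=\frac{2\pi N_c\,\omega}{f\Delta}\,
\frac{\alpha_s}{\ln(Q^2/m^2)}\,.
\label{sigma}
\end{equation}
The correlation grows with $Q$, and hence with centrality, even at fixed
coupling. If we follow Ref.~\cite{amp} in evaluating $\alpha_s$ at $Q$, and
take $m\sim\Lambda_{QCD}$, then $1/\ell=(11N_c-2N_f)\alpha_s/12\pi$ and
\begin{equation}
\sigma_{FB}=\frac{1}{1+c\,\alpha_s^2}\,,\qquad
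c=\frac{N_c(11N_c-2N_f)}{6}\,\frac{\omega}{f\Delta}\,.
\label{c}
\end{equation}
This is the form proposed in Ref.~\cite{amp}, but its origin is different. One
power of $\alpha_s$ comes from the occupation number and the other from the
logarithm. With the Poisson variance included, a constant $\zeta$ would give
only one power.

Next let the intervals be narrow and centered at $\pm y$, with evolution
between them. Put $\beta(y)=\gamma_+(y)-\gamma_-(y)$, which is odd in $y$.
Eq.~(\ref{main}) becomes
\begin{equation}
\frac{\av{N(y_1)N(y_2)}_c}{\av{N(y_1)}\av{N(y_2)}}
=\frac{1+\beta(y_1)\beta(y_2)+O(1/\ell)}{k}\,,
\label{rank2}
\end{equation}
and therefore
\begin{equation}
\sigma_{FB}(y)=\frac{1-\beta^2(y)}{1+\beta^2(y)+\omega k/\av{N}}+O(1/\ell)\,.
\label{sigmay}
\end{equation}
There is no expansion in $\alpha_sy$ here. At leading logarithmic accuracy the
gluons radiated between the intervals reduce the correlation only by changing
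which nucleus controls the yield. Moreover $k$ is set by the initial saturation
momentum, and not by the evolved one. If the mean depends on $y$ only through
$Q_\pm^2e^{\pm\lambda y}$, as geometric scaling suggests, then
$\beta=\lambda^{-1}\partial_y\ln\av{dN/dy}$, and the rapidity dependence of the
correlation follows from the single particle distribution. The structure of
Eq.~(\ref{rank2}) is familiar from models in which the number of participants
or the saturation scale of each projectile is taken to fluctuate~\cite{bzdak}.
Here it is derived, with an effective variance $4\pi\ell/(\nu Q^2S)$ for
$\ln Q^2$.

The result applies to other yields as well. The transverse energy scales as
$Q^3$, so at midrapidity its classical relative variance is $9/(4k)$. Light
quarks, if their yield is described by a local density scaling as $Q^2$, have
the same $k$ as gluons. Their number is smaller by a factor $\alpha_s$, so that
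$1/\sigma_{FB}-1\propto1/\ell$. They are less correlated than gluons, as
anticipated in Ref.~\cite{amp}. Contrary to the expectation there, their
correlation also grows with centrality.

\section{Summary and Conclusions}

The main limitation of Eq.~(\ref{main}) is that it is asymptotic. At RHIC and
the LHC, $\ell$ is only about 3 to 5. The term $-3$ in Eq.~(\ref{kernel}) alone
gives a relative correction $-6/\ell$, and the contribution from $r\sim1/Q$
depends on the observable and has not been computed. The closeness of $1/\ell$
to the fitted value $\zeta\sim1/6$ quoted in Ref.~\cite{stv} should therefore
not be taken as a test.

We have also held the lattice spacing, the proper time, the rapidities and the
range of the JIMWLK kernel fixed as $m\to0$. They enter the leading coefficient
only through mean values, but we have not shown that the remainder is uniform
when they are taken to their limits. In particular the proof does not cover a
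kernel of range $1/m$, or the Coulomb gauge gluon number, which is not strictly
local. The Langevin prescription itself may receive corrections at separations
beyond $1/\alpha_s$~\cite{ss}. The coupling is fixed throughout the derivation.
Letting it run between $m$ and $Q$ would change Eq.~(\ref{int}), and with it
the number in Eq.~(\ref{c}).

Our results refer to a fixed collision geometry. Fluctuations of the impact
parameter and of nucleon positions must be added before comparing with data.
The coefficient measured at fixed reference multiplicity is a different
quantity from $\sigma_{FB}$~\cite{star}.

Within these limits, the long range correlation of the fully non-linear Glasma
is determined by the dependence of the mean yield on the thickness of each
nucleus. Both sides of Eqs.~(\ref{main}) and (\ref{tail}) can be evaluated in
classical Yang-Mills simulations, provided the nuclei are divided into many
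more than $\Gamma(1/m)$ longitudinal slices.

\end{document}
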